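\documentclass[reqno]{amsart}

\usepackage{a4,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}

\title[Statistical Limit Laws: A Short Proof]{A Short Proof of the Statistical Limit Laws for Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Cantrell's central limit theorem for functions on the spheres of a hyperbolic group, including the $O(n^{-1/2})$ error term and the criterion for positive variance. The accompanying averaging and large deviation theorems follow as well. All three come from one upper bound on a moment generating function, which we prove using a pigeonhole argument and a scalar renewal equation.
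\end{abstract}

\maketitle

\section{Introduction and Results}

Fix a non-elementary hyperbolic group $G$ and a finite generating set $S$, and let $W_n$ be the sphere of radius $n$ for the word length $|\cdot|$. Given a function $\varphi:G\to\mathbb{R}$, one would like to know how its values on $W_n$ are distributed when $n$ is large. For free groups, Gaussian limit laws were obtained by Rivin \cite{riv} and by Horsham and Sharp \cite{hs}. Calegari and Fujiwara \cite{cf} treated general hyperbolic groups, but weighted $W_n$ in a way that depends on a coding of $G$. Cantrell \cite{can} then proved the three theorems below for the uniform measure.

Throughout the paper $\varphi$ satisfies the two hypotheses of \cite{can}, which we recall in Section \ref{sec:reg}. Condition (1) says that $\varphi$ is a sum of values of a H\"older function along a coding of $G$. Condition (2) says that $\varphi$ is Lipschitz for both word metrics. Examples include homomorphisms, H\"older quasimorphisms and the displacement functions of convex cocompact actions on $\mathrm{CAT}(-1)$ spaces \cite[Section 3]{can}.

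\begin{theorem}[Averaging Theorem]\label{avg}
For some $\Lambda\in\mathbb{R}$,
$$\frac{1}{\#W_n}\sum_{g\in W_n}\frac{\varphi(g)}{n}=\Lambda+O\left(\frac1n\right).$$
\end{theorem}

\begin{theorem}[Central Limit Theorem]\label{clt}
If $g\mapsto\varphi(g)-\Lambda|g|$ is unbounded on $G$, then for some $\sigma>0$ we have, uniformly in $x\in\mathbb{R}$,
$$\frac{1}{\#W_n}\#\left\{g\in W_n:\frac{\varphi(g)-n\Lambda}{\sqrt n}\le x\right\}=\frac{1}{\sqrt{2\pi}\sigma}\int_{-\infty}^x e^{-t^2/2\sigma^2}\,dt+O\left(\frac1{\sqrt n}\right).$$
\end{theorem}

\begin{theorem}[Large Deviation Theorem]\label{ldt}
For each $\epsilon>0$, the proportion of $g\in W_n$ with $|\varphi(g)/n-\Lambda|>\epsilon$ tends to zero exponentially fast.
\end{theorem}

The main difficulty is that the graph coding $G$ may be periodic and may have several components of maximal growth. The proof in \cite{can} develops the spectral theory of transfer operators on this reducible graph. It matches the means and variances of the components using the ergodicity of the Patterson--Sullivan measure, following \cite{cf}. For positivity of the variance it uses cohomology together with a lemma of Gou\"ezel, Math\'eus and Maucourant \cite{gmm}.

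Later work has covered other classes of functions. Gekhtman, Taylor and Tiozzo \cite{gtt} obtain a central limit theorem without a rate for actions on hyperbolic spaces, by applying limit theorems for cocycles to loops in the graph. Cantrell and Sert \cite{cs} use Markovian matrix products to obtain the rate $n^{-1/2}\log n$ for linear representations.

Our proof starts from the observation that no asymptotic formula is needed. It is enough to find a holomorphic function $P$ near $0\in\mathbb{C}$, with $e^{P(0)}$ equal to the growth rate of $\#W_n$, such that
\begin{equation}\label{goal}
\Big|\sum_{g\in W_n}e^{s\varphi(g)}\Big|\le C\,\big|e^{nP(s)}\big|.
\end{equation}
Cauchy's estimates then supply every error term, and the oscillation caused by periodicity never has to be computed. A scalar renewal equation gives such a bound for each maximal component, and a pigeonhole argument shows that all components give the same $P$. Positivity of the variance comes from the orthogonality of martingale increments.

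Apart from basic complex analysis and probability, we quote only Coornaert's estimate for $\#W_n$, the Perron--Frobenius theorem and Esseen's smoothing inequality. In particular, the argument needs no transfer operators, no measures on the boundary and no earlier limit theorem. We do not address the local limit theorems of \cite{can}.

Several of the ingredients have precedents. Working with loops at one vertex is an idea from \cite{gtt}. Lemma \ref{fill} is known \cite[Lemma 4.6]{gmm}, \cite[Proposition 7.2]{gtt2}. We give a direct proof, by a one-insertion version of the counting used to prove growth tightness \cite{al}. For strongly hyperbolic metrics, the pressures of the components are compared in \cite{ct} and \cite[Section 3.1]{can2}. Lemma \ref{expand} is a one-dimensional cluster expansion of a familiar kind \cite{bry}; compare Lalley's regeneration of Gibbs states \cite{lal}. The passage from \eqref{goal} to Theorem \ref{clt} is the argument behind Hwang's quasi-power theorem \cite{hw}.

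Sections \ref{sec:prelim} and \ref{sec:reg} describe the coding and the hypotheses. Section \ref{sec:fill} compares the components, Section \ref{sec:ren} proves \eqref{goal} and Section \ref{sec:var} deals with the variance. The theorems are deduced in Section \ref{sec:proofs}.

\medskip
\noindent\textit{Notation:} Unless we indicate otherwise, the positive constants $C,c'$ and those implied by $O(\cdot)$ depend only on $G$, $S$, $\varphi$ and the data in Condition (1). They may change from line to line.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hyperbolic Groups}
Write $d(g,h)=|g^{-1}h|$ and $(g,h)=\frac12(|g|+|h|-|g^{-1}h|)$. For an integer $0\le t\le|g|$, let $g_t$ be the $t$th vertex of a geodesic from the identity to $g$. We use hyperbolicity in its thin triangle form \cite[Chapter 2]{gh}: there is $\delta\ge0$ such that, for any choice of geodesics,
\begin{equation}\label{thin}
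d(g_t,h_t)\le\delta\qquad\text{whenever } 0\le t\le (g,h).
\end{equation}
Coornaert \cite{coor} showed that there is $\lambda>1$ with
\begin{equation}\label{growth}
C^{-1}\lambda^n\le\#W_n\le C\lambda^n\qquad\text{for all } n\ge0.
\end{equation}

\subsection{Codings and Maximal Components}
Let $\mathcal G$ be a finite directed graph whose edges are labelled by $S\cup S^{-1}$, with a vertex $\ast$ that no edge enters. A path $w$ has a length $|w|$ and a label $\overline w\in G$, the product of its edge labels. We call $\mathcal G$ a \emph{coding} if $w\mapsto\overline w$ is a length preserving bijection from the paths starting at $\ast$ onto $G$. This is the strongly Markov structure of \cite{can,gh}.

We discard the vertices that cannot be reached from $\ast$. Every path can then be extended backwards to $\ast$. Hence every path spells a geodesic, and distinct paths with the same initial vertex have distinct labels. By \eqref{growth}, the adjacency matrix $A$ of $\mathcal G$ has spectral radius $\lambda$.

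The matrix $A$ is block triangular, with one diagonal block for each strongly connected component. A component is \emph{maximal} if its block has spectral radius $\lambda$. We choose one vertex in each maximal component and call these vertices \emph{marked}. For marked $v$, let $\Omega^v_n$ be the set of loops of length $n$ at $v$, that is, paths from $v$ to $v$.

We need two parts of the Perron--Frobenius theorem \cite[Chapter 1]{sen}. First, if the component of a marked vertex $v$ has period $p$, then there are $\kappa>0$ and $0<\mu<\lambda$ such that
\begin{equation}\label{pf}
\#\Omega^v_n=\kappa\lambda^n+O(\mu^n)\ \text{ if } p\mid n,\qquad \#\Omega^v_n=0\ \text{ otherwise}.
\end{equation}
In particular, there is a fixed $c>0$ such that
\begin{equation}\label{loops}
c\lambda^n\le\#\Omega^v_n\le C\lambda^n\qquad\text{whenever }\Omega^v_n\neq\emptyset.
\end{equation}
Second, the spectral radius of an irreducible non-negative matrix strictly decreases when some of its positive entries are multiplied by a number in $(0,1)$.

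Let $m(w)$ be the number of visits that a path $w$ makes to marked vertices, not counting its two endpoints. Part (a) of the next lemma is \cite[Lemma 4.10]{cf}, and we recall its proof.

\begin{lemma}\label{graph}
\textup{(a)} No path visits two different marked vertices.

\textup{(b)} For each $0<\eta<1$ there is $\mu<\lambda$ such that $\sum_{|w|=n}\eta^{m(w)}=O_\eta(\mu^n)$.
\end{lemma}

\begin{proof}
(a) Suppose that a path $\gamma$ runs from $u$ to $v$, where $u\ne v$ are marked. Choose $q\ge1$ such that both vertices have loops of length $q$. Consider the paths $w\gamma w'$ with $w\in\Omega^u_{jq}$, $w'\in\Omega^v_{(N-j)q}$ and $0\le j\le N$. They are distinct, because $j$ is determined by the time at which the path leaves the component of $u$. So $(N+1)c^2\lambda^{Nq}\le\#W_{Nq+|\gamma|}$, which contradicts \eqref{growth} for large $N$.

(b) Multiply the marked columns of $A$ by $\eta$ to obtain $A_\eta$. Every diagonal block of $A_\eta$ has spectral radius less than $\lambda$. The sum in question is at most $\eta^{-1}$ times the sum of the entries of $A_\eta^n$.
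\end{proof}

\section{The Regularity Conditions}\label{sec:reg}

For a path $w$ with $n$ edges and $1\le i\le j\le n$, let $w[i,j]$ be the subpath formed by edges $i$ to $j$. Our hypotheses are as follows.

\medskip
\noindent\textit{Condition $(1)$.} There are a coding $\mathcal G$, a number $0<\theta<1$ and a bounded real function $f$ on the paths of positive length, with two properties. First, $|f(w)-f(w')|\le C\theta^k$ whenever $w$ and $w'$ share their first $k$ edges. Second, for every path $w$ starting at $\ast$, the value $\varphi(\overline w)$ equals
$$F(w):=\sum_{i=1}^{|w|}f\big(w[i,|w|]\big).$$

\noindent\textit{Condition $(2)$.} For all $a,g,b\in G$, we have $|\varphi(agb)-\varphi(g)|\le C(|a|+|b|)$.
\medskip

In \cite{can}, $f$ is a H\"older function on infinite sequences of vertices, and a finite path is made infinite by appending an extra symbol $0$ forever. Evaluating the real part of that function on these sequences gives Condition (1) as stated here.

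We define $F$ on all paths by the formula above. If $w$ has $n$ edges and ends where $w'$ starts, then
\begin{equation}\label{add}
|F(ww')-F(w)-F(w')|\le\sum_{i=1}^n\big|f(w[i,n]w')-f(w[i,n])\big|\le\frac{C}{1-\theta}.
\end{equation}
Any path $w$ can be preceded by a path $\alpha$ of bounded length that starts at $\ast$, and then $\varphi(\overline\alpha\,\overline w)=F(\alpha w)$. By \eqref{add} and Condition (2),
\begin{equation}\label{close}
|\varphi(\overline w)-F(w)|\le C\qquad\text{for every path } w.
\end{equation}
For $s\in\mathbb{C}$ and marked $v$ we put
$$Z_n(s)=\sum_{g\in W_n}e^{s\varphi(g)},\qquad Z^v_n(s)=\sum_{w\in\Omega^v_n}e^{sF(w)}.$$

\section{Comparing the Maximal Components}\label{sec:fill}

We show that the loops at any one marked vertex account for the whole group, up to a bounded error. The idea is to insert a given element $g$ between two loops. There are so many places to do this that two different insertions must produce the same group element. This forces $g$ to run alongside a loop.

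\begin{lemma}\label{fill}
Let $v$ be marked. There is $R>0$ such that every $g\in G$ can be written as $a\overline w b$, where $w$ is a loop at $v$ and $|a|,|b|\le R$.
\end{lemma}

\begin{proof}
Let $L_n\subset W_n$ be the set of labels of loops in $\Omega^v_n$, so that $\#L_n=\#\Omega^v_n$.

We first check that cancellation is rare. Let $a\in G$ and $k\in\mathbb{N}$. If $y\in W_n$ and $(a,y)\ge k$, then $d(y_k,a_k)\le\delta$ and $y_k^{-1}y\in W_{n-k}$. Hence there are at most $C\lambda^{n-k}$ such $y$. Fix $k$ so large that $C\lambda^{-k}\le c/2$. Note that $|ay|=|a|+|y|-2(a^{-1},y)$ and $|xa|=|x|+|a|-2(a,x^{-1})$. So by \eqref{loops}, for every $a\in G$ and every non-empty $L_n$, each of the sets
$$\{x\in L_n:|xa|>n+|a|-2k\},\qquad\{y\in L_n:|ay|>|a|+n-2k\}$$
has at least $c\lambda^n/2$ elements.

Now fix $g\in G$ and a number $q\ge|g|+3k$ with $L_q\ne\emptyset$. Let $n=Nq$. For $i\in\{q,2q,\dots,Nq\}$, let $E_i$ be the set of products $h=xgy$ with
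$$x\in L_i,\qquad y\in L_{n-i},\qquad |xg|>i+|g|-2k,\qquad |h|>|xg|+|y|-2k.$$
Choosing $x$ and then $y$, we find at least $c^2\lambda^n/4$ such pairs $(x,y)$. For each of them,
$$(x,h)\ge i-2k\qquad\text{and}\qquad (xg,h)\ge|xg|-k\ge i+|g|-3k.$$
Put $t=i-3k$ and $t'=t+|g|$. Then \eqref{thin} gives
\begin{equation}\label{near}
d(x,h_t)\le3k+\delta,\qquad d(xg,h_{t'})\le3k+\delta.
\end{equation}
In particular, $h$ and $i$ leave boundedly many choices for $x$, and $x$ determines $y$. Hence $\#E_i\ge c'\lambda^n$.

All $N$ of the sets $E_i$ lie in the ball of radius $n+|g|$, which has at most $C\lambda^{n+|g|}$ elements. So if $N$ is large enough in terms of $g$, there is some $h\in E_i\cap E_j$ with $i<j$. Write $h=xgy=x'gy'$ accordingly, with $x\in L_i$ and $x'\in L_j$. Then
$$(x',h)\ge j-2k\ge i+|g|\ge t'.$$
Take the geodesic to $x'$ that is spelled by its loop. By \eqref{thin} and \eqref{near}, its vertices $x'_t$ and $x'_{t'}$ lie within $3k+2\delta$ of $x$ and $xg$ respectively. Thus $g=x^{-1}(xg)$ is obtained from $(x'_t)^{-1}x'_{t'}$ by multiplying on each side by an element of length at most $3k+2\delta$. Finally, $(x'_t)^{-1}x'_{t'}$ is the label of a path in the component of $v$. Adding boundedly many edges at each end turns this path into a loop at $v$.
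\end{proof}

\begin{corollary}\label{same}
For real $s$ and marked $v$,
$$\limsup_{n\to\infty} Z^v_n(s)^{1/n}=\limsup_{n\to\infty} Z_n(s)^{1/n}.$$
\end{corollary}

\begin{proof}
By \eqref{close}, $Z_n^v(s)\le e^{C|s|}Z_n(s)$. Conversely, write each $g\in W_n$ as $a\overline wb$ using Lemma \ref{fill}. Then $|w|$ is within $2R$ of $n$, and $|\varphi(g)-F(w)|\le C$ by Condition (2) and \eqref{close}. There are boundedly many pairs $(a,b)$, so $Z_n(s)\le Ce^{C|s|}\sum_{|j-n|\le2R}Z^v_j(s)$.
\end{proof}

\section{A Renewal Equation}\label{sec:ren}

If $F$ were exactly additive, we could factorise $e^{sF(w)}$ by cutting $w$ at every visit to a marked vertex. In general we must also allow pieces that pass through marked vertices, but each such passage costs a factor of $\eta:=\sqrt\theta$.

\begin{lemma}\label{expand}
To each path $w$ of positive length one can assign an entire function $s\mapsto K_s(w)$, real for real $s$, such that
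\begin{equation}\label{factor}
e^{sF(w)}=\sum_{w=\gamma_1\cdots\gamma_k}K_s(\gamma_1)\cdots K_s(\gamma_k).
\end{equation}
The sum is over all ways of cutting $w$ at marked vertices into $k\ge1$ paths of positive length. Moreover, for $|s|\le1$,
\begin{equation}\label{Kbound}
|K_s(w)|\le\eta^{m(w)}(1+C|s|)^{|w|}.
\end{equation}
\end{lemma}

\begin{proof}
Let $n=|w|$ and define
$$D_{ii}=e^{sf(w[i,i])},\qquad D_{ij}=e^{sf(w[i,j])}-e^{sf(w[i,j-1])}\quad(i<j\le n).$$
Each $D_{ij}$ depends only on $s$ and the path $w[i,j]$. For $|s|\le1$, Condition (1) gives $|D_{ii}|\le1+C|s|$ and, for $i<j$, $|D_{ij}|\le C|s|\theta^{j-i}$. By telescoping,
$$e^{sF(w)}=\prod_{i=1}^n\sum_{j=i}^nD_{ij}=\sum_\tau\prod_{i=1}^nD_{i,\tau(i)},$$
where $\tau$ runs over the maps with $i\le\tau(i)\le n$ for all $i$.

Call an index $l<n$ a \emph{break} of $\tau$ if the $l$th edge of $w$ ends at a marked vertex and $\tau(i)\le l$ for all $i\le l$. Let $K_s(w)$ be the sum of the terms for which $\tau$ has no break. A map $\tau$ with a prescribed set of breaks is the same thing as a choice of break-free map on each of the resulting pieces. This proves \eqref{factor}.

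Suppose that $\tau$ has no break. Then each of the $m(w)$ indices $l<n$ whose edge ends at a marked vertex satisfies $i\le l<\tau(i)$ for some $i$. Hence $\sum_i(\tau(i)-i)\ge m(w)$, and so
$$|K_s(w)|\le\eta^{m(w)}\prod_{i=1}^n\sum_{j=i}^n\eta^{-(j-i)}|D_{ij}|\le\eta^{m(w)}(1+C|s|)^n,$$
because $\theta/\eta<1$.
\end{proof}

We can now prove \eqref{goal}, together with its analogue for loops.

\begin{proposition}\label{main}
There are $\rho>0$ and a holomorphic function $P$ on $\{|s|<\rho\}$, real for real $s$ and with $P(0)=\log\lambda$, such that
$$|Z_n(s)|+|Z^v_n(s)|\le C\,|e^{nP(s)}|$$
for all $n\ge0$, all $|s|<\rho$ and all marked $v$.
\end{proposition}

\begin{proof}
For vertices $u,u'$, put $K_{uu'}(z,s)=\sum_wK_s(w)z^{|w|}$, where $w$ runs over the paths of positive length from $u$ to $u'$. Put $K_u=\sum_{u'}K_{uu'}$. Choose $\mu<\lambda$ that works in Lemma \ref{graph}(b) and in \eqref{pf} for every marked vertex, and fix $r$ with $1/\lambda<r<1/\mu$. By \eqref{Kbound} and Lemma \ref{graph}(b), if $\rho$ is small then all these series are bounded and holomorphic on a neighbourhood of $\{|z|\le r,\ |s|\le\rho\}$. We will reduce $\rho$ finitely many more times.

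By Lemma \ref{graph}(a), all the cuts in \eqref{factor} are made at the same marked vertex. Summing \eqref{factor} over paths therefore gives the following identities of power series in $z$:
\begin{equation}\label{renewal}
\sum_{n\ge0}Z^v_n(s)z^n=\frac1{1-K_{vv}},\qquad
\sum_{n\ge0}Z_n(s)z^n=1+K_\ast+\sum_{v\text{ marked}}\frac{K_{\ast v}K_v}{1-K_{vv}}.
\end{equation}

Fix a marked vertex $v$ whose component has period $p$. Then $K_{vv}$ is a power series in $z^p$. At $s=0$, \eqref{pf} shows that $1/(1-K_{vv})$ differs from $\kappa/(1-\lambda^pz^p)$ by a function holomorphic on $\{|z|<1/\mu\}$. So, as a function of $z^p$, $1-K_{vv}(z,0)$ has just one zero in $\{|z^p|\le r^p\}$, a simple one at $\lambda^{-p}$.

By Rouch\'e's theorem and the implicit function theorem, there is still exactly one zero for $|s|\le\rho$, and it is simple and depends holomorphically on $s$. Write it as $e^{-pP_v(s)}$, where $P_v$ is holomorphic and $P_v(0)=\log\lambda$. For real $s$ the zero equals its complex conjugate, by uniqueness, and so $P_v(s)$ is real.

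For real $s$, the first series in \eqref{renewal} thus has radius of convergence $e^{-P_v(s)}$. By Corollary \ref{same}, this number does not depend on $v$. By the identity theorem, the functions $P_v$ are all equal to a single function $P$.

We may assume that, for $|s|\le\rho$, the function $1-K_{vv}$ is uniformly bounded away from zero on $\{|z|=r\}$ and $r|e^{P(s)}|\ge\beta$ for some fixed $\beta>1$. Each fraction in \eqref{renewal} then has the form
$$\frac{H(z,s)}{1-z^pe^{pP(s)}},$$
where $H(\cdot,s)$ is holomorphic on $\{|z|\le r\}$ and uniformly bounded on $\{|z|=r\}$. By Cauchy's estimates, the coefficient of $z^j$ in $H$ is $O(r^{-j})$. So the coefficient of $z^n$ in the fraction has modulus at most
$$C\sum_{j=0}^nr^{-j}|e^{P(s)}|^{n-j}\le C\,|e^{nP(s)}|\sum_{j\ge0}\beta^{-j}.$$
The remaining term $1+K_\ast$ has coefficients $O(r^{-n})$, and $r^{-n}\le|e^{nP(s)}|$.
\end{proof}

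From now on we write
$$\Lambda=P'(0),\qquad\sigma^2=P''(0),\qquad Q(s)=P(s)-P(0)-\Lambda s=\tfrac12\sigma^2s^2+O(|s|^3).$$

\begin{corollary}\label{mgf}
Let $X_n$ be either $\varphi(g)-n\Lambda$ for a uniformly random $g\in W_n$, or $F(w)-n\Lambda$ for a uniformly random $w$ in a non-empty set $\Omega^v_n$. Then, for $|s|\le\rho/2$,
\begin{equation}\label{quasi}
\E e^{sX_n}=e^{nQ(s)}\big(1+O(|s|)\big).
\end{equation}
Moreover, $\E X_n=O(1)$ and $\E X_n^2=n\sigma^2+O(1)$. In particular $\sigma^2\ge0$.
\end{corollary}

\begin{proof}
Put $a_n(s)=e^{-nQ(s)}\E e^{sX_n}$, so that $a_n(0)=1$. By Proposition \ref{main} and the lower bounds in \eqref{growth} and \eqref{loops}, the holomorphic functions $a_n$ are uniformly bounded on $\{|s|<\rho\}$. By Cauchy's estimates, $a_n'$ and $a_n''$ are uniformly bounded on $\{|s|\le\rho/2\}$. This gives \eqref{quasi}. Differentiating $e^{nQ}a_n$ at $0$ gives $\E X_n=a_n'(0)$ and $\E X_n^2=n\sigma^2+a_n''(0)$.
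\end{proof}

\section{Positive Variance}\label{sec:var}

\begin{lemma}\label{var}
If $\sigma^2=0$, then $g\mapsto\varphi(g)-\Lambda|g|$ is bounded on $G$.
\end{lemma}

\begin{proof}
Put $F_0(w)=F(w)-\Lambda|w|$, which also satisfies \eqref{add}. Fix a marked vertex $v$. By Lemma \ref{fill}, Condition (2) and \eqref{close}, it suffices to show that $F_0$ is bounded on the loops at $v$.

Let $w$ be such a loop, of length $q\ge1$, and let $\omega$ be uniformly random in $\Omega^v_{Nq}$. For $0\le j\le N$, let $M_j$ be the conditional expectation of $F_0(\omega)$ given the first $jq$ edges of $\omega$. If these edges form a loop $\gamma$, then the rest of $\omega$ is uniform in $\Omega^v_{(N-j)q}$. In that case $M_j=F_0(\gamma)+O(1)$, by \eqref{add} and Corollary \ref{mgf}.

For $0\le j<N$, consider the event that $\omega$ begins with $\gamma w$ for some $\gamma\in\Omega^v_{jq}$. By \eqref{loops}, it has probability
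$$\frac{\#\Omega^v_{jq}\cdot\#\Omega^v_{(N-j-1)q}}{\#\Omega^v_{Nq}}\ge c'\lambda^{-q}.$$
On this event,
$$M_{j+1}-M_j=F_0(\gamma w)-F_0(\gamma)+O(1)=F_0(w)+O(1).$$
The last error is bounded by a constant $C_0$ that does not depend on $w$, $j$ or $N$. Since martingale increments are orthogonal,
$$\E F_0(\omega)^2\ge\sum_{j=0}^{N-1}\E(M_{j+1}-M_j)^2\ge Nc'\lambda^{-q}\max\big\{|F_0(w)|-C_0,\,0\big\}^2.$$
If $\sigma^2=0$, then Corollary \ref{mgf} shows that the left side stays bounded as $N\to\infty$. Hence $|F_0(w)|\le C_0$.
\end{proof}

\section{Proofs of the Limit Theorems}\label{sec:proofs}

In this section $X_n=\varphi(g)-n\Lambda$, where $g$ is uniformly random in $W_n$.

\begin{proof}[Proof of Theorem \ref{avg}]
This is the estimate $\E X_n=O(1)$ of Corollary \ref{mgf}, divided by $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
By Lemma \ref{var}, $\sigma^2>0$. Let $H_n$ and $\psi_n$ be the distribution function and the characteristic function of $X_n/\sqrt n$. Let $\Phi$ be the centred normal distribution function with variance $\sigma^2$. Esseen's inequality \cite[Chapter V, \S1]{pet}, which holds for any distribution function in place of $H_n$, states that for all $T>0$,
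$$\sup_x|H_n(x)-\Phi(x)|\le C\int_{-T}^T\frac{|\psi_n(t)-e^{-\sigma^2t^2/2}|}{|t|}\,dt+\frac{C}{\sigma T},$$
where $C$ is an absolute constant.

Take $T=\epsilon\sqrt n$ and $s=it/\sqrt n$, with $0<\epsilon\le\rho/2$ fixed and so small that
$$\big|nQ(s)+\tfrac12\sigma^2t^2\big|\le\frac{C|t|^3}{\sqrt n}\le\tfrac14\sigma^2t^2\qquad\text{for }|t|\le T.$$
Then $\operatorname{Re}nQ(s)\le-\sigma^2t^2/4$. Using \eqref{quasi} and the inequality $|e^u-e^{u'}|\le|u-u'|e^{\max\{\operatorname{Re}u,\operatorname{Re}u'\}}$, we obtain
$$|\psi_n(t)-e^{-\sigma^2t^2/2}|\le C|s|\,|e^{nQ(s)}|+|e^{nQ(s)}-e^{-\sigma^2t^2/2}|\le C\,\frac{|t|+|t|^3}{\sqrt n}\,e^{-\sigma^2t^2/4}$$
for $|t|\le T$. Both terms in Esseen's inequality are therefore $O(n^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ldt}]
Let $0<s\le\rho/2$. Since $Q(\pm s)=O(s^2)$, Markov's inequality and \eqref{quasi} give
$$\mathbb{P}(|X_n|>\epsilon n)\le e^{-s\epsilon n}\big(\E e^{sX_n}+\E e^{-sX_n}\big)\le Ce^{-n(s\epsilon-Cs^2)}.$$
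We conclude by fixing $s$ so small that $s\epsilon-Cs^2>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{al} G. N. Arzhantseva and I. G. Lysenok, \emph{Growth tightness for word hyperbolic groups}, Math. Z. 241 (2002), 597--611.

\bibitem{bry} D. C. Brydges, \emph{A short course on cluster expansions}, in Critical Phenomena, Random Systems, Gauge Theories (Les Houches, 1984), North-Holland, 1986, 129--183.

\bibitem{cf} D. Calegari and K. Fujiwara, \emph{Combable functions, quasimorphisms, and the central limit theorem}, Ergodic Theory Dynam. Systems 30 (2010), 1343--1369.

\bibitem{can} S. Cantrell, \emph{Statistical limit laws for hyperbolic groups}, Trans. Amer. Math. Soc. 374 (2021); arXiv:1905.08147.

\bibitem{can2} S. Cantrell, \emph{Mixing of the Mineyev flow, orbital counting and Poincar\'e series for strongly hyperbolic metrics}, arXiv:2210.11558.

\bibitem{cs} S. Cantrell and C. Sert, \emph{Counting and boundary limit theorems for representations of Gromov-hyperbolic groups}, arXiv:2201.00737.

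\bibitem{ct} S. Cantrell and R. Tanaka, \emph{The Manhattan curve, ergodic theory of topological flows and rigidity}, arXiv:2104.13451.

\bibitem{coor} M. Coornaert, \emph{Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au sens de Gromov}, Pacific J. Math. 159 (1993), 241--270.

\bibitem{gtt} I. Gekhtman, S. J. Taylor and G. Tiozzo, \emph{Central limit theorems for counting measures in coarse negative curvature}, arXiv:2004.13084.

\bibitem{gtt2} I. Gekhtman, S. J. Taylor and G. Tiozzo, \emph{Counting problems in graph products and relatively hyperbolic groups}, arXiv:1711.04177.

\bibitem{gh} \'E. Ghys and P. de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Progress in Mathematics 83, Birkh\"auser, 1990.

\bibitem{gmm} S. Gou\"ezel, F. Math\'eus and F. Maucourant, \emph{Entropy and drift in word hyperbolic groups}, Invent. Math. 211 (2018), 1201--1255.

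\bibitem{hs} M. Horsham and R. Sharp, \emph{Lengths, quasi-morphisms and statistics for free groups}, Contemp. Math. 484 (2009), 219--237.

\bibitem{hw} H.-K. Hwang, \emph{On convergence rates in the central limit theorems for combinatorial structures}, European J. Combin. 19 (1998), 329--343.

\bibitem{lal} S. P. Lalley, \emph{Regenerative representation for one-dimensional Gibbs states}, Ann. Probab. 14 (1986), 1262--1271.

\bibitem{pet} V. V. Petrov, \emph{Sums of Independent Random Variables}, Springer, 1975.

\bibitem{riv} I. Rivin, \emph{Walks on free groups and other stories -- twelve years later}, arXiv:1106.5947.

\bibitem{sen} E. Seneta, \emph{Non-negative Matrices and Markov Chains}, 2nd ed., Springer, 1981.

\end{thebibliography}

\end{document}
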